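\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{A short proof of the spectral Lov\'{a}sz--Simonovits theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lov\'{a}sz and Simonovits proved that $\lfloor n^2/4\rfloor+q$ edges on $n$ vertices force $q\lfloor n/2\rfloor$ triangles when $q<n/2$. Li, Feng and Peng obtained the same number of triangles for $q\le\frac1{11}\sqrt n$ from the condition $\lambda(G)\ge\lambda(Y_{n,2,q})$, where $Y_{n,2,q}$ is the bipartite Tur\'{a}n graph with a $q$-edge matching added to a largest part. We give a short, self-contained proof of their theorem. It works under the weaker hypothesis $\lambda^2(G)\ge\lfloor n^2/4\rfloor+2q$ and in the wider range $q\le\frac14\sqrt n$. The proof consists of three elementary inequalities about a single cut, and it uses neither a stability theorem nor the Lov\'{a}sz--Simonovits theorem. Short additional arguments recover the uniqueness theorem of Li, Feng and Peng and the optimal range $q\le(1/\sqrt2-o(1))\sqrt n$ of Chen and Li.
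\end{abstract}

\section{Introduction}

Supersaturation problems ask how many copies of a given subgraph must appear once a graph passes the corresponding extremal threshold. The first case is the triangle. By Mantel's theorem, its threshold is $\lfloor n^2/4\rfloor$, the number of edges of the balanced complete bipartite graph $T_{n,2}$. We write $t(G)$ for the number of triangles of a graph $G$.

\subsection{Counting triangles by edges}

Rademacher showed that one edge beyond Mantel's bound already gives $\lfloor n/2\rfloor$ triangles. Erd\H{o}s \cite{Erd} extended this to $q$ extra edges when $q$ is at most a small multiple of $n$, and Lov\'{a}sz and Simonovits \cite{LS1,LS2} found the exact range.

\begin{theorem}[Lov\'{a}sz--Simonovits, 1975]\label{thm-LS}
If $G$ has $n$ vertices and at least $\lfloor n^2/4\rfloor+q$ edges, where $1\le q<n/2$, then $t(G)\ge q\lfloor n/2\rfloor$.
\end{theorem}

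Mubayi \cite{Mub} later proved an analogue for all color-critical graphs.

\subsection{Counting triangles by eigenvalues}

Let $\lambda(G)$ be the largest eigenvalue of the adjacency matrix of $G$. Lower bounds on $t(G)$ in terms of $\lambda(G)$ go back to Bollob\'{a}s and Nikiforov \cite{BN}. Exact spectral versions of Rademacher's theorem were found by Ning and Zhai \cite{NZ} and by Li, Lu and Peng \cite{LLP}.

Let $Y_{n,2,q}$ and $T_{n,2,q}$ be the graphs formed from $T_{n,2}$ by placing, respectively, a matching and a star with $q$ edges in a part of size $\lceil n/2\rceil$. The following result is \cite[Theorem 2.2]{LFP}.

\begin{theorem}[Li--Feng--Peng, 2024]\label{thm-LFP}
Let $q$ be an integer with $1\le q\le\frac1{11}\sqrt n$. Every $n$-vertex graph $G$ with $\lambda(G)\ge\lambda(Y_{n,2,q})$ satisfies $t(G)\ge q\lfloor n/2\rfloor$.
\end{theorem}

The proof in \cite{LFP} relies on Theorem \ref{thm-LS}, an inequality from \cite{BN}, and a supersaturation-stability theorem from \cite{BBCLMS}. After estimating $\lambda(Y_{n,2,q})$ from two cubic polynomials, it proceeds through seven lemmas. These find a bipartition, bound all degrees, show that the Perron vector is almost constant, prove that the bipartition is balanced, and compare $G$ with $Y_{n,2,q}$.

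Fang, Li, Lin and Ma \cite{FLLM} extended Theorem \ref{thm-LFP} to color-critical graphs, for large $n$ and with an unspecified constant. Chen and Li \cite{CL} combined a structure theorem from \cite{FLLM} with a second-order expansion of the spectral radius to determine the best constant for cliques and odd cycles; for triangles it is $1/\sqrt2$. Wu and Lu \cite{WL} obtained finer results for cliques on at least four vertices. All of these proofs first describe the structure of $G$ and then estimate its spectral radius by perturbation. The purpose of this paper is to show that, for triangles, two integer parameters of one cut are enough.

\section{Main results}

\subsection{A stronger form of Theorem \ref{thm-LFP}}

\begin{theorem}\label{thm-main}
Let $q$ be an integer with $1\le q\le\frac14\sqrt n$, and let $G$ be an $n$-vertex graph with
\[ \lambda^2(G)\ge\lfloor n^2/4\rfloor+2q. \]
Then $t(G)\ge q\lfloor n/2\rfloor$. If equality holds, then $G$ is $T_{n,2}$ with $q$ edges added.
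\end{theorem}

\noindent{\bf Remark.}
By Lemma \ref{lem-deg} below, every $n$-vertex graph with $\lfloor n^2/4\rfloor+q$ edges satisfies the hypothesis. This applies to $Y_{n,2,q}$, so Theorem \ref{thm-main} contains Theorem \ref{thm-LFP}. It also yields Theorem \ref{thm-LS} for $q\le\frac14\sqrt n$.

\subsection{The extremal graph and the optimal range}

The next two results are not needed for Theorem \ref{thm-main}. The first was proved in \cite[Theorem 2.3]{LFP} for $q\le\frac1{11}\sqrt n$, and in \cite{FLLM} for large $n$ and $q$ up to a small multiple of $n$.

\begin{theorem}\label{thm-star}
Let $q$ be an integer with $1\le q\le\frac14\sqrt n$. Every $n$-vertex graph $G$ with $\lambda(G)\ge\lambda(T_{n,2,q})$ satisfies $t(G)\ge q\lfloor n/2\rfloor$, and equality holds exactly when $G=T_{n,2,q}$.
\end{theorem}

The second is due to Chen and Li \cite{CL} under the hypothesis $\lambda(G)\ge\lambda(Y_{n,2,q})$. They also showed that $1/\sqrt2$ cannot be increased.

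\begin{theorem}\label{thm-opt}
For every $\varepsilon>0$ and all sufficiently large $n$, Theorem \ref{thm-main} remains true for $1\le q\le(1/\sqrt2-\varepsilon)\sqrt n$.
\end{theorem}

\subsection{Our approach and organization}

{\bf Our approach.}
For a partition $V(G)=S\cup T$, put
\begin{equation}\label{eq-kl}
M=\lfloor n^2/4\rfloor,\qquad k=e(S)+e(T),\qquad \ell=M-e(S,T).
\end{equation}
Both $k$ and $\ell$ are non-negative integers. The single parameter $\ell$ accounts for both the missing cross-edges and the imbalance of the parts, so these never have to be treated separately. If $G$ has few triangles, then some cut has $\ell<4q$ (Lemma \ref{lem-cut}). Counting triangles gives $k\le q$ for this cut (Lemma \ref{lem-count}). The eigenvalue equation then gives $\lambda^2(G)<M-\ell+2k+1$ (Lemma \ref{lem-upper}), which forces $k=q$ and $\ell=0$. We need no bounds on the degrees, no lower bound on the Perron entries, no characteristic polynomial and no distinction by parity.

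Several ingredients have precedents. Averaging over neighborhood cuts goes back to Erd\H{o}s, Faudree, Pach and Spencer \cite{EFPS}, and it is also behind the theorem of \cite{BBCLMS} used in \cite{LFP}. The Perron-weighted identity in the proof of Lemma \ref{lem-cut} is equivalent to one used for books by Li, Liu and Ning \cite[Section 2.1]{LLN}, following Zhao, You, Zeng and Zhang \cite{ZYZZ}; see also \cite[Lemma 4.2]{LLZ} for triangle-free graphs. The bound on the largest entry in Lemma \ref{lem-upper} appears in \cite[Section 5]{LFP} for graphs containing all cross-edges. Our contribution is to bound $t(G)$ and $\lambda(G)$ for an arbitrary cut, in a form that makes the structural analysis unnecessary.

\medskip
\noindent{\bf Organization.}
Sections \ref{sec-pre} and \ref{sec-main} contain the complete proof of Theorem \ref{thm-main}. It assumes only the Perron--Frobenius theorem and the Rayleigh principle. Theorems \ref{thm-star} and \ref{thm-opt} are proved in Sections \ref{sec-star} and \ref{sec-opt}.

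\medskip
\noindent{\bf Notation.}
Throughout, $G=(V,E)$ is a simple graph with $n$ vertices, adjacency matrix $A$, spectral radius $\lambda$ and $t$ triangles. We let $e(S)$ count the edges inside $S$, and $e(S,T)$ those between $S$ and $T$. The neighborhood of $v$ is $N(v)$, its degree is $d(v)$, and $d_S(v)=|N(v)\cap S|$. A Perron vector is a non-zero vector $\bm x\ge0$ with $A\bm x=\lambda\bm x$, and $x_S=\sum_{v\in S}x_v$. The all-ones vector is $\bm1$. Once a partition is fixed, $k$ and $\ell$ are given by \eqref{eq-kl}.

\section{Preliminaries}\label{sec-pre}

The first lemma is Hofmeister's bound \cite{Hof} combined with the integrality of degrees. It serves only to compare the hypotheses of the theorems above.

\begin{lemma}\label{lem-deg}
If $e(G)\ge M+q$, then $\lambda^2\ge M+2q$.
\end{lemma}

\begin{proof}
Every integer $d$ satisfies $(d-\lfloor n/2\rfloor)(d-\lceil n/2\rceil)\ge0$, that is, $d^2\ge nd-M$. Hence $\lambda^2\ge\frac1n\bm1^{\mathrm T}A^2\bm1=\frac1n\sum_vd(v)^2\ge2e(G)-M$.
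\end{proof}

\begin{lemma}\label{lem-cut}
If $\lambda>0$, then some partition $V=S\cup T$ has
\[ e(S,T)\ge\lambda^2-\frac{6t}{\lambda}. \]
\end{lemma}

\begin{proof}
Take a Perron vector $\bm x$ with largest entry $1$. The eigenvalue equation at that entry gives $x_V\ge\lambda$. The cut between $N(v)$ and its complement has
\[ c_v=\sum_{u\in N(v)}d(u)-2e(N(v))=(A^2\bm1)_v-2e(N(v)) \]
edges. Since $\bm x^{\mathrm T}A^2\bm1=\lambda^2x_V$ and $\sum_ve(N(v))=3t$, we get $\sum_vx_vc_v\ge\lambda^2x_V-6t$. Thus some $v$ has $c_v\ge\lambda^2-6t/x_V\ge\lambda^2-6t/\lambda$.
\end{proof}

\begin{lemma}\label{lem-count}
Every partition $V=S\cup T$ satisfies $t\ge k(\lfloor n/2\rfloor-\ell)$.
\end{lemma}

\begin{proof}
Let $uv$ be an edge inside a part, say $S$, and let $u,v$ have $r$ common neighbors in $T$. Together $u$ and $v$ send at most $|T|+r$ edges to $T$, so
\[ M-\ell=e(S,T)\le(|S|-1)|T|+r\le\lfloor(n-1)^2/4\rfloor+r=M-\lfloor n/2\rfloor+r. \]
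Hence $uv$ lies in at least $\lfloor n/2\rfloor-\ell$ triangles whose other two edges cross the cut. Different edges $uv$ give different triangles.
\end{proof}

\begin{lemma}\label{lem-upper}
Let $V=S\cup T$ be a partition with $k<\lambda$, and put $L=\max\{|S|,|T|,\lambda\}$. Then
\[ \lambda^2\le e(S,T)+\frac{2kL}{\lambda-k}. \]
\end{lemma}

\begin{proof}
Let $H$ be the graph on $V$ formed by the $k$ edges inside the parts, and let $h(v)$ be the degree of $v$ in $H$. Take a Perron vector $\bm x$. By symmetry and scaling, assume that $x_S\le x_T=1$. Then every vertex $v$ satisfies
\begin{equation}\label{eq-entry}
\lambda x_v\le1+\sum_{u\in N_H(v)}x_u.
\end{equation}
Applied at a largest entry, this gives $\max_vx_v\le1/(\lambda-k)$. Summing the eigenvalue equations over $T$ gives
\[ \lambda=\sum_{v\in S}d_T(v)x_v+\sum_{v\in T}h(v)x_v. \]
Multiply by $\lambda$, and use \eqref{eq-entry} and $d_T(v)\le L$ in the first sum. We obtain
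\begin{align}
\lambda^2&\le e(S,T)+L\sum_{v\in S}\sum_{u\in N_H(v)}x_u+\lambda\sum_{v\in T}h(v)x_v\notag\\
&\le e(S,T)+L\sum_{v\in V}h(v)x_v.\label{eq-key}
\end{align}
The last sum is at most $2k/(\lambda-k)$, since $\sum_vh(v)=2k$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

Assume that $\lambda^2\ge M+2q$ and $t\le q\lfloor n/2\rfloor$, and take the partition given by Lemma \ref{lem-cut}. It suffices to prove that $k=q$ and $\ell=0$. Indeed, $G$ is then $T_{n,2}$ with $q$ edges added, and $t\ge q\lfloor n/2\rfloor$ by Lemma \ref{lem-count}.

\medskip
\noindent{\bf Step 1.} $\ell<4q$ and $L\le\lambda+2\sqrt q$.

Since $\lambda^2>n^2/4$, we have $\lambda>n/2$, and so
\[ \ell\le M-\lambda^2+\frac{6t}{\lambda}<-2q+6q=4q. \]
Each part has size differing from $n/2$ by $\sqrt{n^2/4-|S||T|}\le\sqrt{\ell+1/4}<2\sqrt q$. This gives the bound on $L$.

\medskip
\noindent{\bf Step 2.} $k\le q$.

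We have $(q+1)\ell<8q^2\le\lfloor n/2\rfloor$. If $k\ge q+1$, then Lemma \ref{lem-count} gives $t\ge(q+1)(\lfloor n/2\rfloor-\ell)>q\lfloor n/2\rfloor$, a contradiction.

\medskip
\noindent{\bf Step 3.} $k=q$ and $\ell=0$.

By Lemma \ref{lem-upper}, the two steps above and $\lambda-q>7q^2$,
\[ M+2q\le\lambda^2\le M-\ell+\frac{2k(\lambda+2q)}{\lambda-q}=M-\ell+2k+\frac{6kq}{\lambda-q}<M-\ell+2k+1. \]
Thus $2(q-k)+\ell<1$. Both terms are non-negative integers, so both vanish. \qed

\medskip
Since $e(Y_{n,2,q})=M+q$, Theorem \ref{thm-LFP} now follows from Lemma \ref{lem-deg}.

\section{Proof of Theorem \ref{thm-star}}\label{sec-star}

If a graph has $p$ edges and degrees $h(v)$, then
\begin{equation}\label{eq-squares}
\sum_vh(v)^2=\sum_{uv\text{ an edge}}\bigl(h(u)+h(v)\bigr)\le p(p+1),
\end{equation}
and equality means that every two edges meet. For $z>\sqrt p$, define
\[ \phi_p(z)=\frac{p(2z+p+1)}{z^2-p}. \]
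This is non-increasing in $z$, as one sees by dividing the numerator and denominator by $z^2$. The next lemma replaces the walk series of Zhang \cite{Zhang} by two steps of the eigenvalue equation. The closed form for stars also appears in \cite{WL}.

\begin{lemma}\label{lem-star}
Let $V=S\cup T$, where $S,T$ are non-empty and completely joined, and let $\bm x$ be a Perron vector. If $G[S]$ is triangle-free and has $p<\lambda^2$ edges, then
\[ \lambda x_S\le\bigl(|S|+\phi_p(\lambda)\bigr)x_T. \]
Equality holds exactly when these $p$ edges form a star, possibly empty.
\end{lemma}

\begin{proof}
As $G$ is connected, $\bm x$ is positive. Let $B$ be the adjacency matrix of $G[S]$, let $\bm h=B\bm1$, and let $\bm y$ be the restriction of $\bm x$ to $S$. Then $\lambda\bm y=x_T\bm1+B\bm y$, and therefore $\lambda^2\bm y=\lambda x_T\bm1+x_T\bm h+B^2\bm y$. Taking inner products with $\bm1$ and $\bm h$, respectively, we get
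\[ \lambda x_S=|S|x_T+\bm h^{\mathrm T}\bm y,\qquad
\lambda^2\,\bm h^{\mathrm T}\bm y=(2p\lambda+\bm h^{\mathrm T}\bm h)x_T+(B^2\bm h)^{\mathrm T}\bm y. \]
Neighborhoods in $G[S]$ are independent, so $B\bm h\le p\bm1$ and hence $B^2\bm h\le p\bm h$ entrywise. Together with \eqref{eq-squares}, this gives $\bm h^{\mathrm T}\bm y\le\phi_p(\lambda)x_T$, as required. Both estimates are exact for a star. Conversely, equality in \eqref{eq-squares} forces a triangle-free graph to be a star, apart from isolated vertices.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-star}}]
Put $a=\lceil n/2\rceil$, $b=\lfloor n/2\rfloor$ and $\rho=\lambda(T_{n,2,q})$. Lemma \ref{lem-deg} and Theorem \ref{thm-main} give $t\ge qb$, and clearly $t(T_{n,2,q})=qb$.

Suppose that $t=qb$. By Theorem \ref{thm-main}, $G$ consists of completely joined parts $S,T$ of sizes $a,b$, containing $q_1,q_2$ edges with $q_1+q_2=q$. Since
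\[ qb=t=q_1b+q_2a+t(G[S])+t(G[T]), \]
both parts are triangle-free, and $q_2=0$ unless $a=b$. We may thus assume that $q_1\ge q_2$. Applying Lemma \ref{lem-star} to both parts and multiplying, first in $T_{n,2,q}$ and then in $G$, yields
\begin{equation}\label{eq-compare}
\bigl(a+\phi_q(\lambda)\bigr)b\le\bigl(a+\phi_q(\rho)\bigr)b=\rho^2\le\lambda^2\le\bigl(a+\phi_{q_1}(\lambda)\bigr)\bigl(b+\phi_{q_2}(\lambda)\bigr).
\end{equation}
If $q_2=0$, then equality holds throughout. Hence the edges in $S$ form a star, and $G=T_{n,2,q}$.

If $q_2\ge1$, then $a=b=n/2$. Using $\phi_{q_i}(\lambda)\le q_i(2\lambda+q_i+1)/(\lambda^2-q)$ and $q_i+1\le q$, we deduce from \eqref{eq-compare} that
\[ \frac{nq_1q_2}{\lambda^2-q}\le\frac n2\bigl(\phi_q(\lambda)-\phi_{q_1}(\lambda)-\phi_{q_2}(\lambda)\bigr)\le\phi_{q_1}(\lambda)\phi_{q_2}(\lambda)\le\frac{q_1q_2(2\lambda+q)^2}{(\lambda^2-q)^2}. \]
So $n(\lambda^2-q)\le(2\lambda+q)^2\le9\lambda^2$. This is impossible, because $n\ge64$ and $\lambda^2-q\ge\lambda^2/2$.
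\end{proof}

\section{Proof of Theorem \ref{thm-opt}}\label{sec-opt}

We keep the assumptions and the partition of Section \ref{sec-main}, and again show that $k=q$ and $\ell=0$. Step 1 did not use the range of $q$, so it still applies. Since $4q^2\le2n$, Lemma \ref{lem-count} gives, for large $n$,
\[ k\le q+\frac{4q^2}{\lfloor n/2\rfloor-4q}<q+5. \]
We now estimate the last sum in \eqref{eq-key} more carefully. By \eqref{eq-entry} and \eqref{eq-squares},
\[ \lambda\sum_vh(v)x_v\le\sum_vh(v)\Bigl(1+\frac{h(v)}{\lambda-k}\Bigr)\le2k+\frac{k(k+1)}{\lambda-k}. \]
As $L\le\lambda+2\sqrt q$ and $\lambda>n/2$, inequality \eqref{eq-key} becomes
\[ M+2q\le\lambda^2\le M-\ell+2k+\frac{2q^2}{n}+O(n^{-1/4})<M-\ell+2k+1. \]
Hence $0\le\ell\le2(k-q)\le8$. In particular, $(q+1)\ell<\lfloor n/2\rfloor$, so the argument of Step 2 gives $k\le q$. Therefore $k=q$ and $\ell=0$. \qed

\section{Concluding remarks}

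The constant $\frac14$ in Theorem \ref{thm-main} was chosen to keep the arithmetic short. Section \ref{sec-opt} shows that the real obstruction is the term $2q^2/n$. It comes from \eqref{eq-squares}, which is tight for a star, and the integrality argument works as long as this term stays below $1$.

Our argument is specific to triangles, and it does not recover the results of \cite{FLLM,CL,WL} for other graphs. This suggests the following question.

\begin{problem}
Do Lemmas \ref{lem-cut}, \ref{lem-count} and \ref{lem-upper} have analogues for partitions into $r$ parts that give an equally short proof of the spectral Lov\'{a}sz--Simonovits theorem for $K_{r+1}$, with an explicit bound on $n$?
\end{problem}

\end{document}
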